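\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bR}{{\mathbf R}}

\begin{document}

\title{\bf\Large Spectral gaps for water waves\\ over an arbitrary periodic bed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectrum of the linear water-wave problem in a two-dimensional simply connected channel with a periodic bed. No smallness or smoothness of the bed is assumed. We prove the analogue of Borg's theorem: the spectrum has no gap if and only if the bed is flat. Moreover, we bound from below the total relative width of the gaps, and from above the number of the first open one, by explicit integral characteristics of the steady flow along the channel. The proof compares the slopes of the dispersion curves with those for a flat bed of the same effective depth. As a consequence, we show that no local perturbation of a flat bed is free of reflection at all frequencies. We end with some questions that remain unanswered.
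\end{abstract}

\section{Introduction}\label{sec1}

Section~\ref{s11} introduces the water-wave problem and the question that we answer. Earlier work is reviewed in Section~\ref{s12}, and Section~\ref{s13} outlines the proof.

\subsection{Statement of the problem}\label{s11}

For $d>0$, let $\Pi_d=\{x=(x_1,x_2):\,x_1\in\R,\ -d<x_2<0\}$. The fluid fills a simply connected domain $\Omega\subset\R^2$ such that
\begin{equation}\label{depth}
\Pi_{d_0}\subset\Omega\subset\Pi_{d_1}\quad\text{for some } 0<d_0\le d_1<\infty .
\end{equation}
The line $\Sigma=\R\times\{0\}$ is the {\it free surface} and $\partial\Omega\setminus\Sigma$ is the {\it bed}. No regularity of the bed is required. In particular, overhangs, caverns and thin barriers are allowed. We call the bed {\it flat} if $\Omega=\Pi_d$ for some $d$.

The velocity potential of a small time-harmonic wave satisfies, cf.~\cite{KMV},
\begin{equation}\label{ww}
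\Delta\varphi=0\ \text{ in }\Omega,\qquad
\partial_2\varphi=\lambda\varphi\ \text{ on }\Sigma,\qquad
\partial_\nu\varphi=0\ \text{ on }\partial\Omega\setminus\Sigma,
\end{equation}
where $\lambda$ is the squared frequency divided by the acceleration of gravity. We understand \eqref{ww} as the integral identity $(\nabla\varphi,\nabla\psi)_\Omega=\lambda(\varphi,\psi)_\Sigma$. The test functions $\psi\in H^1_{loc}(\Omega)$ have $\nabla\psi\in L^2(\Omega)$ and vanish for large $|x_1|$. The spectrum $\sigma(\Omega)$ of the problem is that of the Dirichlet-to-Neumann operator, namely, the self-adjoint operator in $L^2(\Sigma)$ with the quadratic form
\begin{equation}\label{form}
H^{1/2}(\Sigma)\ni f\ \mapsto\ \inf\big\{\|\nabla\varphi\|^2_{L^2(\Omega)}:\ \varphi\in H^1_{loc}(\Omega),\ \varphi|_\Sigma=f\big\}.
\end{equation}

Up to Section~\ref{sec5}, the bed is periodic and its period is taken as the unit of length, so that $\Omega+(1,0)=\Omega$. Then $\sigma(\Omega)$ is a union of compact intervals $\beta_1,\beta_2,\dots$, the {\it spectral bands}; see Section~\ref{s23}. The $p$-th {\it spectral gap} is the possibly empty set
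\begin{equation}\label{gap}
\gamma_p=\{\lambda:\ \max\beta_p<\lambda<\min\beta_{p+1}\}.
\end{equation}
It is called {\it open} if it is not empty. We measure an interval $I\subset(0,\infty)$ by its {\it relative width}
$$
|I|_*=\int_I\frac{d\lambda}{\lambda},
$$
which does not depend on the unit of length.

For a flat bed, $\sigma(\Omega)=[0,\infty)$. Our purpose is to prove the converse: {\it every periodic bed which is not flat opens a spectral gap}. This is Theorem~\ref{thBorg}. It follows from an explicit lower bound for $|\gamma_1|_*+\dots+|\gamma_{N-1}|_*$, given in Theorem~\ref{thMain}. The same bound implies that {\it every local perturbation of a flat bed reflects waves of some frequencies}, see Theorem~\ref{thRefl}.

\subsection{Known results}\label{s12}

Borg \cite{Borg} proved that the spectrum of Hill's operator $-d^2/dt^2+q(t)$ is a half-line only if the periodic potential $q$ is constant. See also \cite{Hoch}, and \cite{Kor} for estimates of $q$ in terms of the gap lengths. These arguments rely on the discriminant of a second-order ordinary differential equation. They do not carry over directly to \eqref{ww}, which has infinitely many Floquet solutions at each frequency.

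The gaps in the water-wave problem describe the Bragg reflection by submerged bars, which was measured in \cite{DH} and analyzed asymptotically in \cite{Mei}. For beds of finite amplitude, Yu and Howard \cite{YH} compute the Floquet solutions after a conformal mapping onto a strip. This mapping, which we also use, goes back at least to Kreisel \cite{Kre}.

The rigorous results on open gaps that we know of involve a small parameter. Beds of small amplitude are treated by Chiad\`o Piat, Nazarov and Ruotsalainen \cite{CNR}, by Craig, Gazeau, Lacave and Sulem \cite{CGLS}, and by Lacave, M\'enard and Sulem \cite{LMS}. In these papers, which are the closest to ours, a gap arises from the splitting of a crossing of the unperturbed dispersion curves. Chains of basins joined by small apertures are considered in \cite{BRT}. To our knowledge, it was not known whether a bed of finite amplitude can close all the gaps at once.

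For a local perturbation of the bed, the reflection coefficient may vanish at particular frequencies \cite{New}, and beds with this property at a prescribed frequency are constructed in \cite{BNT}. A circular cylinder submerged in deep water reflects no wave at any frequency, as found by Dean \cite{Dean} and Ursell \cite{Urs}. Theorem~\ref{thRefl} shows that this phenomenon has no counterpart for the topography of a simply connected channel of finite depth.

Finally, the idea of bounding the measure of a spectrum by its free value, with equality only in the free case, is known for discrete Schr\"odinger operators. See Deift and Simon \cite{DS}, and Last \cite{Last} for related estimates of the bands. In our problem the spectrum is unbounded, and the comparison is made in the measure $d\lambda/\lambda$.

\subsection{Plan of the paper}\label{s13}

In Section~\ref{sec2} we straighten the channel, introduce two integral characteristics of the bed and formulate the model problem with the Floquet parameter. In Section~\ref{sec3} we show that the logarithmic slopes of the first $N$ dispersion curves are, in total, no larger than for a flat bed. On the other hand, the first $N$ bands must reach almost as high as for a flat bed. Any loss of slope therefore has to be made up by gaps.

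A loss occurs whenever a Bloch wave contains harmonics travelling in both directions. In Section~\ref{sec4} we check that this is the case for long waves over any bed which is not flat. The results on the gaps are stated in Section~\ref{sec5}. In Section~\ref{sec6} we apply them to a local perturbation repeated with a large period. Section~\ref{sec7} describes the limits of the method.

\section{The model problem in the straightened channel}\label{sec2}

Here we reduce \eqref{ww} to a problem in which the bed enters only through a number $h$ and a periodic weight $\rho$. We identify $x$ with $x_1+ix_2$.

\subsection{The conformal mapping}\label{s21}

\begin{Lemma}\label{lemF}
There exist $h>0$ and a conformal mapping $F$ of $\Pi_h$ onto $\Omega$ such that $F(\zeta+1)=F(\zeta)+1$. It extends analytically across $\R$ and maps $\R$ onto $\Sigma$. The $1$-periodic function $\rho=F'|_\R$ satisfies
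\begin{equation}\label{rho}
\int_0^1\rho(t)\,dt=1,\qquad \frac{d_0}{h}\le\rho\le M:=\frac{d_1}{h}.
\end{equation}
In particular, $d_0\le h\le d_1$ and $M\ge1$. Moreover, $\rho\equiv1$ if and only if the bed is flat.
\end{Lemma}

\begin{proof}
The function $z\mapsto e^{-2\pi iz}$ maps the simply connected domain $\Omega$ onto a subdomain $D$ of the unit disc, and it is a covering with deck group $\Z$. Hence $D$ is doubly connected. By \eqref{depth}, one component of $\partial D$ is the unit circle, and the bounded component of the complement of $D$ contains a disc. Thus, for some $h\in(0,\infty)$, the annulus $\{e^{-2\pi h}<|w|<1\}$ can be mapped conformally onto $D$ with the unit circle going to itself. By the reflection principle, this mapping extends conformally across the circle. Its lift is $F$. We have $\rho>0$, and $\rho$ has mean value one.

Write $F^{-1}=\Phi-ih\omega$ with real $\Phi$ and $\omega$. The function $\omega$ is harmonic in $\Omega$, takes values in $(0,1)$, vanishes on $\Sigma$ and tends to $1$ at the bed. The maximum principle gives
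$$
\omega\ge-x_2/d_1\ \text{ in }\Omega,\qquad \omega\le-x_2/d_0\ \text{ in }\Pi_{d_0}.
$$
By the Cauchy--Riemann equations,
\begin{equation}\label{CR}
\partial_1\Phi=-h\,\partial_2\omega\in[h/d_1,\,h/d_0]\quad\text{on }\Sigma .
\end{equation}
Since $\rho(t)=1/\partial_1\Phi(F(t))$, we obtain \eqref{rho}.

If $\rho\equiv1$, then $F$ is a real translation and $\Omega=\Pi_h$. The converse follows from \eqref{rho} with $d_0=d_1$.
\end{proof}

\subsection{Integral characteristics of the bed}\label{s22}

The function $\Phi$ is the potential of the steady flow along the channel with unit mean velocity on $\Sigma$. Its flux $h$ is the {\it effective depth}. The function $W(x_1)=\Phi(x_1,0)-x_1$ is $1$-periodic, and we set
\begin{equation}\label{V}
V(\Omega)=\min_{c\in\R}\int_0^1|W(x_1)-c|^2\,dx_1 .
\end{equation}
Let $\rho_n=\int_0^1\rho(t)e^{-2\pi int}dt$. Then $\rho_0=1$ and $\rho_{-n}=\overline{\rho_n}$.

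\begin{Lemma}\label{lemV}
We have
\begin{equation}\label{Vsum}
V(\Omega)=2\sum_{n\ge1}\frac{|\rho_n|^2}{(2\pi n)^2}\le1 .
\end{equation}
In particular, $V(\Omega)=0$ if and only if the bed is flat.
\end{Lemma}

\begin{proof}
Substitute $x_1=F(t)$ and put $f(t)=t-F(t)=W(F(t))$. Then $dx_1=(1-f')\,dt$, while $\int_0^1(f-c)^2f'\,dt=0$ by periodicity. Hence $V(\Omega)=\min_c\int_0^1(f-c)^2dt$. Since $f'=1-\rho$, Parseval's identity gives the equality in \eqref{Vsum}.

If $x_1<x_1'<x_1+1$, then both $x_1'-x_1$ and $\Phi(x_1',0)-\Phi(x_1,0)$ lie in $(0,1)$. The oscillation of $W$ is therefore at most one, and $V(\Omega)\le1$. The last assertion follows from Lemma~\ref{lemF}.
\end{proof}

\subsection{The Floquet parameter and the dispersion curves}\label{s23}

The substitution $\varphi\mapsto\varphi\circ F$ preserves the Dirichlet integral and turns $L^2(\Sigma)$ into $L^2(\R,\rho\,dt)$. Separating variables in $\Pi_h$, we see that \eqref{form} becomes the quadratic form of the Fourier multiplier
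\begin{equation}\label{K}
K(\xi)=\xi\tanh(h\xi).
\end{equation}

We now apply the Floquet decomposition, cf.~\cite{Kuch}. For $\eta\in[-\pi,\pi]$, a function with $u(t+1)=e^{i\eta}u(t)$ is written as
$$
u(t)=\sum_{n\in\Z}u_ne^{i\xi_nt},\qquad \xi_n=\eta+2\pi n,
$$
and is identified with the sequence $(u_n)\in\ell^2(\Z)$. The {\it model problem} reads
\begin{equation}\label{model}
\bK(\eta)u=\Lambda\bR u,\qquad \bK(\eta)=\operatorname{diag}\big(K(\xi_n)\big),\qquad \bR=(\rho_{n-m})_{n,m\in\Z}.
\end{equation}
By \eqref{rho}, $d_0/h\le\bR\le M$. The eigenvalues $0\le\Lambda_1(\eta)\le\Lambda_2(\eta)\le\dots$ of \eqref{model}, repeated according to multiplicity, tend to infinity. They are even in $\eta$ because $\rho$ is real. They are continuous in $\eta$ by the minimax principle, because $K'$ is bounded. The only one which vanishes is $\Lambda_1(0)$. The bands of $\sigma(\Omega)$ are
$$
\beta_p=\Lambda_p([0,\pi]),\qquad p=1,2,\dots
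$$

For $\eta\in[0,\pi]$, we arrange the numbers $|\xi_n|$ in increasing order:
$$
s_1(\eta)=\eta,\qquad s_2(\eta)=2\pi-\eta,\qquad s_3(\eta)=2\pi+\eta,\quad\dots
$$
The function $s_p$ maps $[0,\pi]$ isometrically onto $[(p-1)\pi,p\pi]$.

\begin{Lemma}\label{lemEnds}
For $\eta\in[0,\pi]$ and $p\ge1$,
\begin{equation}\label{ends}
\Lambda_1(\eta)\le K(\eta),\qquad \max\beta_p\ge\pi p\tanh(\pi pd_0).
\end{equation}
\end{Lemma}

\begin{proof}
The first inequality comes from the trial function $e^{i\eta t}$ and the equality $\rho_0=1$.

For the second one we return to the variable $x$. Since $F$ commutes with the unit translation, quasi-periodicity is preserved. Let $\varphi$ be quasi-periodic in $\Omega$ with trace $\sum c_ne^{i\xi_nx_1}$. The squared norm of this trace over one period is $\sum|c_n|^2$. Keeping only the part of the Dirichlet integral over $(0,1)\times(-d_0,0)$, we bound the energy per period from below by $\sum\xi_n\tanh(d_0\xi_n)|c_n|^2$. The minimax principle yields $\Lambda_p(\eta)\ge s_p(\eta)\tanh(d_0s_p(\eta))$. It remains to choose $\eta\in\{0,\pi\}$ with $s_p(\eta)=p\pi$.
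\end{proof}

\section{Some bounds for the dispersion curves}\label{sec3}

We first estimate the slopes of the dispersion curves at a fixed value of $\eta$, and then integrate the estimate over $\eta$. The number $N\ge1$ is fixed throughout the section.

\subsection{The slopes of the curves}\label{s31}

The logarithmic derivative
$$
b(s)=\frac{K'(s)}{K(s)}=\frac1s+\frac{2h}{\sinh(2hs)},\qquad s>0,
$$
is positive and decreasing. For $\eta\in(0,\pi)$, we consider the following bounded operators in $\ell^2(\Z)$:
$$
\bA(\eta)=\bK(\eta)^{-1/2}\bR\,\bK(\eta)^{-1/2},\qquad
\bB(\eta)=\operatorname{diag}\big(\operatorname{sign}(\xi_n)\,b(|\xi_n|)\big).
$$
The operator $\bA(\eta)$ is compact and positive, and its eigenvalues are $1/\Lambda_p(\eta)$. The zeros and poles of $K$ lie on the imaginary axis, so $\bA(\eta)$ is analytic in $\eta\in(0,\pi)$ in the operator norm. Its derivative is
\begin{equation}\label{Aprime}
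\bA'=-\tfrac12(\bB\bA+\bA\bB).
\end{equation}

By Rellich's theorem \cite[Ch.~VII]{Kato}, the positive eigenvalues of such a family, together with orthonormal eigenvectors, can be chosen locally analytic in $\eta$. Hence, outside a locally finite subset of $(0,\pi)$, the functions $\Lambda_1,\dots,\Lambda_N$ are analytic, and there are corresponding orthonormal eigenvectors $v^1,\dots,v^N$ of $\bA(\eta)$ with $(1/\Lambda_p)'=(\bA'v^p,v^p)$. In view of \eqref{Aprime},
\begin{equation}\label{HF}
\frac{\Lambda_p'}{\Lambda_p}=(\bB v^p,v^p)=B_+(v^p)-B_-(v^p),
\end{equation}
where
$$
B_+(v)=\sum_{n\ge0}b(|\xi_n|)|v_n|^2,\qquad B_-(v)=\sum_{n<0}b(|\xi_n|)|v_n|^2 .
$$
These are the contributions of the harmonics travelling forward and backward, respectively.

For the flat bed of depth $h$ we have $|\Lambda_p'|/\Lambda_p=b(s_p)$. We therefore define the {\it loss of slope} by
$$
D_N(\eta)=\sum_{p=1}^N\Big(b(s_p(\eta))-\frac{|\Lambda_p'(\eta)|}{\Lambda_p(\eta)}\Big).
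$$

\begin{Proposition}\label{propSlope}
For almost all $\eta\in(0,\pi)$,
$$
D_N(\eta)\ge2\min\{B_+(v^1),B_-(v^1)\}\ge0 .
$$
\end{Proposition}

\begin{proof}
We use Ky Fan's argument \cite{Fan}. By Bessel's inequality, the numbers $\tau_n=\sum_{p\le N}|v^p_n|^2$ lie in $[0,1]$. Their sum is $N$. Since $b$ decreases, the $N$ largest of the numbers $b(|\xi_n|)$ are $b(s_1),\dots,b(s_N)$. Therefore
$$
\sum_{p=1}^N\big(B_+(v^p)+B_-(v^p)\big)=\sum_{n\in\Z}b(|\xi_n|)\,\tau_n\le\sum_{p=1}^Nb(s_p).
$$
Together with \eqref{HF} and the identity $B_++B_--|B_+-B_-|=2\min\{B_+,B_-\}$, this gives
$$
D_N\ge2\sum_{p=1}^N\min\{B_+(v^p),B_-(v^p)\}.
$$
All terms are non-negative, and we keep the first one.
\end{proof}

\subsection{The total width of the bands}\label{s32}

\begin{Proposition}\label{propSum}
We have
\begin{equation}\label{sumrule}
\int_0^\pi D_N(\eta)\,d\eta\le\sum_{p=1}^{N-1}|\gamma_p|_*+\log\coth(\pi Nd_0).
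\end{equation}
\end{Proposition}

\begin{proof}
Let $\delta>0$ be so small that $\Lambda_1$ attains its maximum over $[0,\pi]$ in $[\delta,\pi]$. Put $\beta_p^\delta=\Lambda_p([\delta,\pi])$.

The interval $[0,\max\beta_N]$ is covered by $\beta_1,\dots,\beta_N$ and $\gamma_1,\dots,\gamma_{N-1}$. Indeed, if $p$ is the least index with $\lambda\le\max\beta_p$, then either $\lambda\in\beta_p$, or $p\ge2$ and $\lambda\in\gamma_{p-1}$. The part of $\beta_1$ above $\Lambda_1(\delta)$ lies in $\beta_1^\delta$. For $p\ge2$, the band $\beta_p$ does not contain zero, so $|\beta_p^\delta|_*\to|\beta_p|_*$ as $\delta\to0$. Consequently,
\begin{equation}\label{cover}
\log\frac{\max\beta_N}{\Lambda_1(\delta)}\le\sum_{p=1}^{N-1}|\gamma_p|_*+\sum_{p=1}^N|\beta^\delta_p|_*+o(1)\qquad\text{as }\delta\to0 .
\end{equation}
Furthermore,
\begin{align*}
\sum_{p=1}^N|\beta^\delta_p|_*
&\le\sum_{p=1}^N\int_\delta^\pi\frac{|\Lambda_p'|}{\Lambda_p}\,d\eta
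\le\int_\delta^{\pi N}b(s)\,ds-\int_\delta^\pi D_N\,d\eta\\
&=\log\frac{K(\pi N)}{K(\delta)}-\int_\delta^\pi D_N\,d\eta .
\end{align*}
Inserting this into \eqref{cover}, we obtain
$$
\int_\delta^\pi D_N\,d\eta\le\sum_{p=1}^{N-1}|\gamma_p|_*+\log\frac{\Lambda_1(\delta)}{K(\delta)}+\log\frac{K(\pi N)}{\max\beta_N}+o(1).
$$
By \eqref{ends}, the first logarithm is non-positive. Since $K(\pi N)\le\pi N$, the second one does not exceed $\log\coth(\pi Nd_0)$. We let $\delta\to0$ and use that $D_N\ge0$.
\end{proof}

\section{The backward component of long waves}\label{sec4}

It remains to bound the left-hand side of \eqref{sumrule} from below, uniformly in $N$. We do this for small $\eta$, where the first Bloch wave is close to a single harmonic whatever the amplitude of the bed. Define $\eta_*\in(0,\pi)$ by
\begin{equation}\label{etastar}
K(\eta_*)=\frac{K(\pi)}{4M}.
\end{equation}

\begin{Lemma}\label{lemBack}
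Let $0<\eta\le\eta_*$, and let $v$ be a unit eigenvector of $\bA(\eta)$ for the eigenvalue $1/\Lambda_1(\eta)$. Then
\begin{equation}\label{back}
\min\{B_+(v),B_-(v)\}\ge\frac1{128}\tanh(\pi h)\,K(\eta)\,V(\Omega).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\Lambda=\Lambda_1(\eta)$ and $u=\bK^{-1/2}v$. Then $u$ solves \eqref{model} and
$$
(\bK u,u)=\Lambda(\bR u,u)=1 .
$$
Write $u=ae^0+w$, where $e^0$ is the basis vector with index $0$ and $w_0=0$. For $n\ne0$ we have $|\xi_n|\ge\pi$. Together with \eqref{ends} and \eqref{etastar}, this gives
\begin{equation}\label{three}
K(\eta)|a|^2\le1,\qquad K(\pi)\|w\|^2\le1,\qquad\frac{\Lambda M}{K(\pi)}\le\frac14 .
\end{equation}

First, we estimate $a$. Since $(\bR e^0,e^0)=1$, the triangle inequality yields
$$
1=\sqrt{\Lambda(\bR u,u)}\le\sqrt\Lambda\,|a|+\sqrt{\Lambda M}\,\|w\|\le\sqrt\Lambda\,|a|+\tfrac12 .
$$
Hence $\Lambda|a|^2\ge1/4$, and then $\Lambda\ge\Lambda K(\eta)|a|^2\ge K(\eta)/4$. It follows that
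\begin{equation}\label{aest}
\Lambda^2|a|^2\ge\frac{K(\eta)}{16},\qquad
B_+(v)\ge b(\eta)K(\eta)|a|^2\ge\frac{\Lambda|a|^2}{\eta}\ge\frac1{4\pi}.
\end{equation}
By \eqref{Vsum}, the right-hand side of \eqref{back} is at most $\pi/128<1/(4\pi)$. The required bound for $B_+(v)$ is proved.

Secondly, we estimate $w$. The equations \eqref{model} with $n\ne0$ can be written as $w=\Lambda az+y$, where $z_0=y_0=0$ and
$$
z_n=\frac{\rho_n}{K(\xi_n)},\qquad y_n=\frac{\Lambda(\bR w)_n}{K(\xi_n)},\qquad n\ne0 .
$$
By \eqref{three}, $\|y\|\le\|w\|/4\le(\Lambda|a|\,\|z\|+\|y\|)/4$. Thus $\|y\|\le\Lambda|a|\,\|z\|/3$.

Denote by $z^-$ and $w^-$ the parts of $z$ and $w$ with negative indices. For $n\ge1$, we have $|\rho_{-n}|=|\rho_n|$ and $K(\xi_{-n})\le\min\{K(\xi_n),2\pi n\}$. Therefore
$$
\|z\|\le\sqrt2\,\|z^-\|,\qquad\|z^-\|^2\ge\tfrac12V(\Omega),
$$
where the second inequality uses \eqref{Vsum}. Since $1-\sqrt2/3>1/2$, we get from \eqref{aest}
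$$
\|w^-\|^2\ge\big(\Lambda|a|\,\|z^-\|-\|y\|\big)^2\ge\tfrac14\Lambda^2|a|^2\|z^-\|^2\ge\frac{K(\eta)V(\Omega)}{128}.
$$
Finally, $B_-(v)=\sum_{n<0}K'(|\xi_n|)|w_n|^2$, and $K'(s)\ge\tanh(hs)\ge\tanh(\pi h)$ for $s\ge\pi$. This proves the bound for $B_-(v)$.
\end{proof}

\section{Existence of the spectral gaps}\label{sec5}

We now combine the two preceding sections. The total width of the gaps is estimated in Section~\ref{s51}, and the first open gap is located in Section~\ref{s52}.

\subsection{The total width of the gaps}\label{s51}

The function $K(s)/s$ increases, so \eqref{etastar} gives $\eta_*\ge\pi/(4M)$. The function $K(s)/s^2$ decreases, so
$$
\int_0^{\eta_*}K(\eta)\,d\eta\ge\frac{\eta_*K(\eta_*)}{3}\ge\frac{\pi^2\tanh(\pi h)}{48M^2}.
$$
By Proposition~\ref{propSlope} and Lemma~\ref{lemBack}, for every $N$,
$$
\int_0^\pi D_N(\eta)\,d\eta\ge\frac{\pi^2\tanh^2(\pi h)}{3072\,M^2}\,V(\Omega).
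$$
We recall that $M=d_1/h$ and note that $3072/\pi^2<312$. Proposition~\ref{propSum} then gives our main estimate.

\begin{Theorem}\label{thMain}
Let $\Omega$ be a simply connected $1$-periodic domain satisfying \eqref{depth}. With $h$ and $V(\Omega)$ as in Section~\ref{s22}, put
\begin{equation}\label{r}
r(\Omega)=\frac1{312}\Big(\frac{h\tanh(\pi h)}{d_1}\Big)^2V(\Omega).
\end{equation}
Then, for every $N\ge1$,
\begin{equation}\label{main}
\sum_{p=1}^{N-1}|\gamma_p|_*\ge r(\Omega)-\log\coth(\pi Nd_0).
\end{equation}
In particular, $\sum_{p\ge1}|\gamma_p|_*\ge r(\Omega)$.
\end{Theorem}

If no gap is open, then $V(\Omega)=0$, and the bed is flat by Lemma~\ref{lemV}. Conversely, for a flat bed the spectrum is the range of $K$. We have proved the following analogue of Borg's theorem.

\begin{Theorem}\label{thBorg}
Let $\Omega$ be a simply connected periodic domain satisfying \eqref{depth}. Then $\sigma(\Omega)=[0,\infty)$ if and only if the bed is flat.
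\end{Theorem}

\subsection{The position of the first open gap}\label{s52}

Since $\log\coth s\le2/(e^{2s}-1)$, estimate \eqref{main} has the following consequence.

\begin{Corollary}\label{corN}
Under the assumptions of Theorem~\ref{thMain}, suppose that the bed is not flat and that
\begin{equation}\label{N}
N\ge\frac1{2\pi d_0}\log\Big(1+\frac4{r(\Omega)}\Big).
\end{equation}
Then $\sum_{p<N}|\gamma_p|_*\ge r(\Omega)/2$. In particular, one of the gaps $\gamma_1,\dots,\gamma_{N-1}$ is open.
\end{Corollary}

The bound \eqref{N} is optimal up to a factor of two. To see this, fix $h$, take a large integer $m$, and set
$$
F(\zeta)=\zeta+\frac{\varepsilon\sin(2\pi m\zeta)}{2\pi m},\qquad\varepsilon=\frac1{2\cosh(2\pi mh)}.
$$
For $|\operatorname{Im}\zeta|\le h$ we have $|F'-1|\le1/2$ and $|F(\zeta)-\zeta|\le1/(4\pi m)$. Hence $F$ is univalent there, and $\Omega=F(\Pi_h)$ satisfies \eqref{depth} with $d_0=h-1/(4\pi m)$ and $d_1=h+1/(4\pi m)$. By \eqref{Vsum}, $V(\Omega)=\varepsilon^2/(8\pi^2m^2)$. The right-hand side of \eqref{N} is therefore $2m+O(\log m)$.

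On the other hand, this bed has period $1/m$. The model problem \eqref{model} is then a direct sum of $m$ model problems for the shorter period. If $\lambda\notin\sigma(\Omega)$, each of them has the same number of eigenvalues below $\lambda$. So $\gamma_p$ can be open only if $m$ divides $p$, and the first $m-1$ gaps are closed.

\section{Reflection by a local perturbation of the bed}\label{sec6}

In this section the channel is not periodic. Let $\Omega_0$ be a simply connected domain which satisfies \eqref{depth} and coincides with a strip $\Pi_H$ for $|x_1|\ge\ell$. For $\lambda>0$, the wave travelling to the right in $\Pi_H$ is
$$
\varphi_\lambda(x)=e^{ikx_1}\cosh(k(x_2+H)),\qquad k\tanh(kH)=\lambda,\quad k>0 .
$$
We say that $\Omega_0$ is {\it transparent at $\lambda$} if the problem \eqref{ww} in $\Omega_0$ has a solution of the form
\begin{equation}\label{transp}
\varphi=\varphi_\lambda+\widetilde\varphi\ \text{ for }x_1<-\ell,\qquad
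\varphi=T\varphi_\lambda+\widetilde\varphi\ \text{ for }x_1>\ell,
\end{equation}
where $\|\widetilde\varphi(x_1,\cdot)\|_{L^2(-H,0)}\to0$ as $|x_1|\to\infty$. The Dirichlet integral of $\varphi$ is required to be finite over bounded parts of $\Omega_0$. Conservation of the energy flux gives $|T|=1$.

\begin{Theorem}\label{thRefl}
If $\Omega_0$ is transparent at all $\lambda$ in a dense subset of $(0,\infty)$, then $\Omega_0=\Pi_H$.
\end{Theorem}

The proof is given in Section~\ref{s63}, after two lemmas on the periodic extension of $\Omega_0$. Below, $c$ and $C$ denote positive constants which depend only on $\Omega_0$.

\subsection{The periodic extension}\label{s61}

For a large integer $L$, let $\Omega_L$ be the $L$-periodic channel with the cell $\varpi_L=\{x\in\Omega_0:\,|x_1|<L/2\}$. It is simply connected and satisfies \eqref{depth}. Theorem~\ref{thMain} applies to the rescaled domain $L^{-1}\Omega_L$, with $d_0/L$ and $d_1/L$ in place of $d_0$ and $d_1$. The rescaling multiplies the spectrum by $L$ and leaves the relative widths unchanged.

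\begin{Lemma}\label{lemL}
If $\Omega_0\ne\Pi_H$, then $r(L^{-1}\Omega_L)\ge cL^{-5}$ for large $L$.
\end{Lemma}

\begin{proof}
Let $\Phi_L$, $\omega_L$ and $h_L\in[d_0,d_1]$ be the objects of Section~\ref{s21} for $\Omega_L$, written in the original unit of length. The effective depth of $L^{-1}\Omega_L$ is $h_L/L$. Hence, by \eqref{V} and \eqref{r},
\begin{equation}\label{rL}
r(L^{-1}\Omega_L)\ge cL^{-5}\min_{a\in\R}\int_{-1}^1|\Phi_L(x_1,0)-x_1-a|^2dx_1 .
\end{equation}

Let $\omega_0$ be the bounded harmonic function in $\Omega_0$ which equals $0$ on $\Sigma$ and $1$ on the bed. It exists because all boundary points of a simply connected domain are regular. The difference $\omega_L-\omega_0$ is bounded by one on the two vertical ends of $\varpi_L$ and vanishes on the rest of $\partial\varpi_L$. Its modulus is therefore at most the harmonic measure of the vertical sides of the rectangle $(-L/2,L/2)\times(-d_1,0)$, which tends to zero uniformly on bounded sets. After odd reflection in $\Sigma$, interior estimates show that the functions
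$$
q_L=-\partial_2\omega_L(\cdot,0)
$$
converge to $q_0=-\partial_2\omega_0(\cdot,0)$ uniformly on $[-1,1]$.

The analytic function $q_0$ is not constant on $[-1,1]$. Otherwise $\omega_0=-q_0x_2$ in $\Omega_0$, by uniqueness in the Cauchy problem, and $\Omega_0$ would be a strip. Hence, for large $L$, the primitives of $q_L$ stay at a distance at least $c$ in $L^2(-1,1)$ from the affine functions. By \eqref{CR}, $\partial_1\Phi_L(\cdot,0)=h_Lq_L$. The minimum in \eqref{rL} is thus bounded away from zero.
\end{proof}

\subsection{Approximate Bloch waves}\label{s62}

We use the classical method of almost eigenvalues \cite{VL}. It is essential that the estimate be uniform in $\lambda$.

\begin{Lemma}\label{lemQ}
There is $L_0$, independent of $\lambda$, with the following property. If $L\ge L_0$ and $\Omega_0$ is transparent at $\lambda$, then
\begin{equation}\label{dist}
\operatorname{dist}(\lambda,\sigma(\Omega_L))\le Ce^{-cL}(1+\lambda).
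\end{equation}
\end{Lemma}

\begin{proof}
Let $\kappa_j$, $j\ge1$, be the positive roots of $\kappa\tan(\kappa H)=-\lambda$. They all exceed $\pi/(2H)$. The functions $\cosh(k(x_2+H))$ and $\cos(\kappa_j(x_2+H))$ are the eigenfunctions of a regular Sturm--Liouville problem, and they form an orthogonal basis of $L^2(-H,0)$. Separating variables in \eqref{transp}, we find
\begin{equation}\label{evan}
\widetilde\varphi(x)=\sum_{j\ge1}a_j^\pm e^{-\kappa_j|x_1|}\cos(\kappa_j(x_2+H)),\qquad\pm x_1>\ell .
\end{equation}

Let $\chi(x_1)$ be a smooth function equal to $1$ for $|x_1|\le L/4$ and to $0$ for $|x_1|\ge L/4+1$, with derivatives bounded independently of $L$. In $\varpi_L$ we set
$$
\psi=\varphi-(1-\chi)\widetilde\varphi .
$$
Near the ends of the cell, $\psi$ equals $\varphi_\lambda$ and $T\varphi_\lambda$, respectively. It thus extends to a quasi-periodic function in $\Omega_L$, with the multiplier $Te^{ikL}$ of modulus one. Let $\mathcal H$ be the Hilbert space of functions with this multiplier and finite Dirichlet integral over the cell, equipped with the scalar product
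$$
\langle f,g\rangle=(\nabla f,\nabla g)_{\varpi_L}+(f,g)_{\Sigma_L},\qquad\Sigma_L=(-L/2,L/2)\times\{0\}.
$$
The identity $\langle\mathcal Tf,g\rangle=(f,g)_{\Sigma_L}$ defines a compact self-adjoint operator $\mathcal T$ in $\mathcal H$. Its non-zero eigenvalues have the form $(1+\Lambda)^{-1}$ with $\Lambda\in\sigma(\Omega_L)$.

Since $\chi$ depends only on $x_1$, the function $\psi$ satisfies the boundary conditions in \eqref{ww}. Moreover, $\Delta\psi=2\chi'\partial_1\widetilde\varphi+\chi''\widetilde\varphi$. By Green's formula,
\begin{equation}\label{resid}
\langle\psi-(1+\lambda)\mathcal T\psi,g\rangle=-(\Delta\psi,g)_{\varpi_L},\qquad g\in\mathcal H .
\end{equation}
Let $Q=\{x\in\Pi_H:\,\ell<|x_1|<\ell+1\}$. The expansion \eqref{evan}, the bound $\kappa_j>\pi/(2H)$ and the orthogonality of the basis give
$$
\|\Delta\psi\|_{L^2(\varpi_L)}\le Ce^{-cL}\|\widetilde\varphi\|_{L^2(Q)}\le Ce^{-cL}\|\psi\|_{L^2(Q)} .
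$$
Both $Q$ and the support of $\Delta\psi$ lie in the flat part $\varpi_L\cap\{|x_1|>\ell\}$. Integration along vertical segments shows that the $L^2$-norm of any $g\in\mathcal H$ over this part is at most $C\|g\|_{\mathcal H}$. Therefore \eqref{resid} implies
$$
\|\psi-(1+\lambda)\mathcal T\psi\|_{\mathcal H}\le\delta\|\psi\|_{\mathcal H},\qquad\delta=Ce^{-cL}.
$$

Choose $L_0$ so that $\delta\le1/2$. Since $\psi\ne0$, the spectral theorem provides a point $\mu$ of the spectrum of $\mathcal T$ with $|1-(1+\lambda)\mu|\le\delta$. Then $\mu\ne0$, so $\mu=(1+\Lambda)^{-1}$ with $\Lambda\in\sigma(\Omega_L)$, and
$$
|\Lambda-\lambda|\le\delta(1+\Lambda)\le2\delta(1+\lambda).
$$
This is \eqref{dist}.
\end{proof}

\subsection{Completion of the proof}\label{s63}

Assume that $\Omega_0\ne\Pi_H$ is transparent on a dense set of values of $\lambda$. By continuity, \eqref{dist} holds for all $\lambda>0$.

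Let $(\alpha,\alpha')$ be an open gap of $\sigma(\Omega_L)$. Lemma~\ref{lemEnds}, after rescaling, gives
$$
\alpha\ge\frac\pi L\tanh\frac{\pi d_0}L\ge cL^{-2}.
$$
We apply \eqref{dist} at the midpoint of the gap and obtain $(\alpha'-\alpha)/(\alpha'+\alpha)\le CL^2e^{-cL}$. Hence, for large $L$, every gap has relative width at most $CL^2e^{-cL}$.

Now we use \eqref{main} for $L^{-1}\Omega_L$ with $N=L^2$. Together with Lemma~\ref{lemL}, it yields
$$
cL^{-5}\le CL^4e^{-cL}+\log\coth(\pi d_0L).
$$
The right-hand side decays exponentially in $L$, which is a contradiction. Theorem~\ref{thRefl} is proved.

\section{Final remarks and open questions}\label{sec7}

We close with some questions which our method does not answer.

\subsection{Finer inverse results}

For a bed of small amplitude $\varepsilon$, the quantity $r(\Omega)$ is of order $\varepsilon^2$, whereas the widest gaps are of order $\varepsilon$, cf.~\cite{CGLS,LMS}. We do not know whether \eqref{main} remains true, with another constant, when $V(\Omega)$ is replaced by $V(\Omega)^{1/2}$.

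For Hill's operator, Borg also showed that the potential has half the period if all odd gaps are closed. Our argument uses all the gaps at once and does not give this refinement for water waves.

\subsection{On the geometric assumptions}

Simple connectivity and the dimension enter through Lemma~\ref{lemF}, which makes the energy a Fourier multiplier. If the fluid contains a periodic array of submerged bodies, the operator $\bK(\eta)$ is no longer diagonal, and the proof of Proposition~\ref{propSlope} does not apply. In view of the transparent cylinder of \cite{Dean,Urs}, it would be interesting to know whether such an array can have a spectrum without gaps. The same question arises for oblique waves over a periodic bed, where conformal invariance is lost.

\end{document}
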